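\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{\mathbb Z}
\newcommand{\Tt}{\mathbb T}
\DeclareMathOperator{\lcm}{lcm}
\numberwithin{equation}{section}

\begin{document}

\title[Avoiding squares in arithmetic progressions]{Avoiding squares in
arithmetic progressions by combining periodic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{68R15}

\begin{abstract}
An infinite word is $k$-\emph{Thue} if it is square-free along every
arithmetic progression of difference at most $k$. Such a word needs at
least $k+2$ letters, and Grytczuk conjectured in 2002 that this number
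always suffices. We prove the conjecture. It was known for $k\le 8$, and
the general upper bound was $2k$. Our words are assembled from periodic
sequences whose phases are controlled by aperiodic words. Using codings
of rotations, we also prove the conjecture of Grytczuk, Kozik and
Witkowski that finitely many letters suffice when the differences range
over a lacunary set.
\end{abstract}

\maketitle

\section*{Introduction}

Thue showed that squares can be avoided over three letters
(see~\cite{Lo}). The problem becomes harder if the word has to remain
square-free when only every second letter is read, or every third one,
and so on up to every $k$-th one. Let $M(k)$ be the least number of
letters for which this is possible. It is easy to see that
$M(k)\ge k+2$, and Grytczuk~\cite{Gr} conjectured that equality holds
for all $k$.

The conjecture was confirmed for $k=2,3$ by Currie and
Simpson~\cite{CS}, for $k=5$ by Currie and Moodie~\cite{CM}, and for all
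$k\le8$ by Lu\v zar et al.~\cite{LMOPS}. For general $k$,
Grytczuk~\cite{Gr} obtained a linear bound with a large constant.
Grytczuk, Kozik and Witkowski~\cite{GKW} lowered it to $2k+O(\sqrt k)$,
and Kranjc et al.~\cite{KLMS} to $2k$ for $k\ge2$. To our knowledge,
this has remained the best general bound. We prove that $M(k)=k+2$ for
every $k$. Our construction deals with $k\ge9$ and takes the published
cases $k\le8$ as the base of an induction.

Our construction resembles an idea from pseudorandom number generation.
Balkov\'a et al.~\cite{BBDHP} combine periodic sequences under the
control of an aperiodic steering word. The state of each sequence is the
number of occurrences of a letter in a prefix of that word, reduced
modulo the period. Coincidences in the output thus become congruences
for Parikh vectors of prefixes. In~\cite{BBDHP} the steering word is
chosen so that all these congruences have solutions, which removes the
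lattice structure of the generator. The states of our sequences can be described similarly, but we
choose the steering words so that the congruences required by a square
have no solution. We also rely on the fact, due to Carpi~\cite{Ca} and
explained through paperfolding words by Kao et al.~\cite{KRSS}, that
four letters suffice to avoid squares in all progressions of odd
difference.

One may also prescribe an infinite set of differences. Grytczuk, Kozik
and Witkowski~\cite{GKW} conjectured that a finite alphabet suffices
whenever this set is lacunary. For squares of a single letter this is
a theorem of Katznelson~\cite{Ka}, made quantitatively almost sharp by
Peres and Schlag~\cite{PS}. We prove the conjecture for squares of all
lengths. If consecutive differences have ratio at least
$1+\varepsilon$, our alphabet has size $\varepsilon^{-1-o(1)}$ as
$\varepsilon\to0$, and the exponent $-1$ is best possible.

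Section~1 contains the definitions and the main statement. In Section~2
we explain how the periodic sequences are combined and prepare the
steering words. Sections~3 and~4 treat alphabets of even and of odd
size. Lacunary sets are the subject of Section~5, and Section~6 lists
some questions.

\section{Squares in Arithmetic Progressions}

Unless stated otherwise, infinite words are indexed by $\zz$. By
compactness, the avoidance problems below have the same answers for
one-sided words and for arbitrarily long finite words.

\begin{definition}
Let $d,h\ge1$ and $p=hd$. A word $z$ has a \emph{square of step $d$ and
period $p$} at the position $x$ if
\[z_{x+jd}=z_{x+jd+p}\qquad\text{for }0\le j<h.\]
The positions $x+jd$, $0\le j<2h$, are the \emph{terms} of the square.
Those with $j<h$ form its \emph{first half}, and $X+p$ is the
\emph{copy} of a term $X$ of the first half.
\end{definition}

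For a set $K$ of positive integers, let $\pi(K)$ be the least size of an
alphabet over which some infinite word has no square with step in $K$.
A word with no square of step at most $k$ is called \emph{$k$-Thue}, so
that $M(k)=\pi(\{1,\dots,k\})$.

\begin{theorem}\label{main}
For every $k\ge1$ we have $M(k)=k+2$.
\end{theorem}

In a $k$-Thue word, any $k+1$ consecutive letters are distinct. Over
$k+1$ letters such a word would be periodic, hence $M(k)\ge k+2$. For
the opposite inequality we will use the following known cases.

\begin{theorem}[Thue; \cite{CS,CM,LMOPS}]\label{small}
For $1\le k\le8$ there exists an infinite $k$-Thue word over $k+2$
letters.
\end{theorem}

\begin{remark}\label{thin}
Suppose that $z$ has a square of step $d$ and period $p$ at $x$, and let
$D$ be a multiple of $d$ dividing $p$. Then every class modulo $D$
contained in $x+d\zz$ carries a square of step $D$ and period $p$. Its
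first half consists of the elements of the class lying in $[x,x+p)$.
\end{remark}

\section{Combination of Periodic Sequences}

In Sections~2--4 we put $n=k+2$. We write positions as $rn+c$ with
$0\le c<n$, and call $r$ the \emph{row} and $c$ the \emph{column}.

\subsection{Wheels and Queues}

\begin{definition}
A word over $n$ letters is \emph{admissible} if every row contains each
letter once and, from one row to the next, no letter moves more than one
column to the left.
\end{definition}

We will divide the columns into intervals called \emph{zones}. Each zone
has its own letters, as many as it has columns. Three kinds of zones are
used, and each of them respects admissibility.

\begin{enumerate}
\item A \emph{fixed column} contains the same letter in all rows.

\item A \emph{wheel} of width $w\ge2$ has letters indexed by $\zz_w$. In
row $r$ it reads
\[\phi(r),\ \phi(r)+1,\ \dots,\ \phi(r)+w-1,\]
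where the \emph{phase} $\phi\colon\zz\to\zz_w$ satisfies
$\phi(r+1)-\phi(r)\in\{0,1\}$. If this difference is $1$, the wheel
\emph{turns at $r$}: its first letter goes to its last column and the
others move one column to the left. A wheel which turns at every $r$ is
a \emph{counter}. A wheel of width $2$ is a \emph{pair}, and its phase
may be any binary word.

\item Let $L\ge2$ and let $y$ be an $(L-1)$-Thue word over $L+1$
letters. The \emph{queue} based on $y$ occupies the columns $0,\dots,L$.
In row $r$, the columns $1,\dots,L$ contain the distinct letters
$y_r,\dots,y_{r+L-1}$, and column $0$ contains the remaining letter.
In the next row, a letter from column $c\ge2$ is found in column $c-1$.
A letter from column $0$ or $1$ is either found in column $0$ or
\emph{jumps} to column $L$.
\end{enumerate}

A wheel runs through the periodic sequence of conjugates of
$01\cdots(w-1)$. If a binary word records the rows at which it turns,
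then its phase is, up to a constant, the number of ones in a prefix of
that word modulo $w$. In this respect a wheel resembles the construction
of~\cite{BBDHP}.

\subsection{Aligned and Skew Squares}

Consider a square of step $d\le n-2$ and period $p=hd$ at a position $x$
of an admissible word. Equal letters are at distance at least $n-1$, so
$h\ge2$. We call the square \emph{aligned} if $n$ divides $p$, and
\emph{skew} otherwise. We keep this notation until the end of Section~4,
and we put
\[e=\gcd(d,n),\qquad d'=d/e.\]

\begin{lemma}\label{aligned}
Suppose that $p=in$. Then every column $c\equiv x\pmod e$, read as a word
indexed by the rows, has a square of step $d'$ and period $i$. If this
column belongs to a wheel, the phase of the wheel has such a square. If
it belongs to a counter, the width of the counter divides $i$.
\end{lemma}

\begin{proof}
The positions of $x+d\zz$ in column $c$ form a class modulo
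$\lcm(d,n)=d'n$, and this number divides $p$. Apply Remark~\ref{thin}.
Each column of a wheel differs from the phase by a constant.
\end{proof}

\begin{lemma}\label{queue}
Let $n$ be composite and let $L$ be its largest proper divisor. If the
columns $0,\dots,L$ form a queue, then there is no aligned square with
$e>1$.
\end{lemma}

\begin{proof}
Both $e$ and $n/e$ are proper divisors of $n$, so $e\le L$ and
$d'<n/e\le L$. One of the columns $1,\dots,L$ is congruent to $x$ modulo
$e$. This column is a shift of $y$, so it has no square of step $d'$,
contrary to Lemma~\ref{aligned}.
\end{proof}

Let $c_0,\dots,c_{2h-1}$ be the columns of the terms. Each difference
$c_{j+1}-c_j$ equals $d$ if the two terms are in the same row, and $d-n$
if they are in consecutive rows.

\begin{lemma}\label{skew}
For a skew square the following hold.
\begin{enumerate}
\item No term lies in a fixed column.
\item Both values $d$ and $d-n$ occur among the differences
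$c_{j+1}-c_j$.
\end{enumerate}
In particular, there is no skew square if all columns $c\ge n/2$ are
fixed.
\end{lemma}

\begin{proof}
The letter of a fixed column occurs in no other column, so a term in
such a column forces $n\mid p$. If all the differences equal $d$, a
letter occurs twice in one row. If they all equal $d-n$, a letter moves
$h(n-d)\ge2h$ columns to the left in $h$ rows. Both are impossible. The
last assertion follows from $\max(d,n-d)\ge n/2$.
\end{proof}

\subsection{Steering Words}

Let $\nu(j)$ denote the exponent of $2$ in a nonzero integer $j$. Define
a paperfolding word $f$ by $f(0)=0$ and $f(2^a(2m+1))=m\bmod2$. For
$V\ge0$ put
\[b_V(j)=\lfloor j/2^V\rfloor\bmod2,\qquad
f_V(j)=f(\lfloor j/2^V\rfloor).\]
The case $V=0$ of the next lemma is the argument behind Carpi's theorem
\cite{Ca,KRSS}.

\begin{lemma}\label{binary}
Let $D$ divide $I$ and let $\nu(D)\le V$. At least one of the words
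$b_0,\dots,b_V,f_V$ has no square of step $D$ and period $I$.
\end{lemma}

\begin{proof}
If $\nu(I)\le V$, then $b_{\nu(I)}(j+I)\ne b_{\nu(I)}(j)$ for all $j$.
Assume now $a=\nu(I)-V\ge1$, and let $D_0$ be the odd part of $D$. By
Remark~\ref{thin}, a square of step $D$ and period $I$ in $f_V$ gives
one of step $2^VD_0$. Hence $f$ has a square of step $D_0$ and period
$I'=I/2^V$. Its first half has at least $2^a$ terms and $D_0$ is odd, so
one of these terms has the form $j=2^{a-1}(2m+1)$. As $I'$ is an odd
multiple of $2^a$, we get $f(j+I')\ne f(j)$, a contradiction.
\end{proof}

For wider wheels we need square-free phases which increase slowly.

\begin{lemma}\label{walk}
For every $w\ge3$ there is an infinite square-free word $v$ over $\zz_w$
such that $v_{j+1}-v_j\in\{1,2\}$ for all $j$.
\end{lemma}

\begin{proof}
It suffices to find a one-sided word. Let $t$ be the Thue--Morse word
and $u_j=t_{j+1}-t_j\in\{-1,0,1\}$. Since $t$ is
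overlap-free~\cite{Lo}, the word $u$ is square-free. This settles $w=3$.

For $w=4$ let $v=\psi(u)$, where
\[\psi(-1)=02,\qquad\psi(0)=013,\qquad\psi(1)=0123.\]
The increments are $1$ or $2$. Suppose that $UU$ is a nonempty factor of
$v$. Then $U$ contains $0$. Write $U=S\psi(W)P$, where $S$ precedes the
first $0$ of $U$ and $P$ starts with its last $0$. The word $u$ has a
factor $XWYWZ$, with $X,Y,Z$ letters, such that $S$ is a suffix of
$\psi(X)$, $PS=\psi(Y)$, and $P$ is a prefix of $\psi(Z)$. As $u$ is
square-free, $X\ne Y$ and $Z\ne Y$. Therefore $P$ is $0$ or $01$, and
$S$ is empty or $3$. This leaves only $PS=013$, $Y=0$ and $X=Z=1$. The
word $t$ has the value $1$ after an increment $1$, and the value $0$
before such an increment. So the letters of $W0W$ add up to $-1$, which
is impossible because their sum is even.

For $w>4$, insert $45\cdots(w-1)$ after every image under $\psi$. The
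increments remain $1$ or $2$. A square in the new word contains $0$, and
erasing the inserted letters from it would leave a square in $\psi(u)$.
\end{proof}

\section{Alphabets of Even Size}

In this section $n$ is even. A queue removes the aligned squares with
$e>1$. The remaining ones have odd step, so two pairs are enough to
remove them.

\begin{proposition}\label{even}
Let $n=2L\ge12$ and assume $M(L-1)=L+1$. Then $M(n-2)=n$.
\end{proposition}

\begin{proof}
First let $n=16$. Divide the row into eight pairs, the first four with
phase $b_0$ and the others with phase $f_0$. For an aligned square, $e$
divides $8$ and $d'$ is odd. The class of $x$ modulo $e$ meets pairs of
both kinds, contrary to Lemmas~\ref{aligned} and~\ref{binary}. For a
skew square we have $p\equiv\pm1\pmod{16}$, so $d$ is odd. But the terms
of the first half lie either all in left columns of pairs or all in
right columns, so $d$ is even. This is a contradiction.

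Now let $n\ne16$. Put a queue in the columns $0,\dots,L$, a pair with
phase $b_0$ in the columns $a,a+1$, and a pair with phase $f_0$ in the
columns $a',a'+1$, where
\[(a,a')=(L+1,L+3)\ \text{ if }n\ne22,\qquad
(a,a')=(13,19)\ \text{ if }n=22.\]
All other columns are fixed, and there is at least one of them. Aligned
squares with $e>1$ are excluded by Lemma~\ref{queue}. If $e=1$, then $d$
is odd, and they are excluded by Lemmas~\ref{aligned} and~\ref{binary}.
Consider a skew square.

\smallskip
\emph{Case 1: all terms lie in the queue.}
By Lemma~\ref{skew}, both $d$ and $n-d$ are at most $L$. Thus $d=L$, the
terms alternate between the columns $0$ and $L$, and $h$ is odd. The
copy of a term in column $L$ is in column $0$, and $(h+1)/2$ rows later.
Hence $(h+1)/2\ge L$, and in particular $h\ge5$.

One of the first two terms lies in column $0$. In the next row its
letter is in column $0$ or $L$, so this letter occurs again among the
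next three terms, all of which belong to the first half. The copy of
this term must have the same property. However, the copy is in column
$L$, and its letter is in the columns $L-1$ and $L-2$ in the next two
rows. This is a contradiction.

\smallskip
\emph{Case 2: some term lies in a pair.}
Then $p=in+s$ with $s=\pm1$. Letters stay in their zones, so every copy
lies $i$ rows after its term, with the column increased by $s$. The step
$d$ is coprime to $n$ and the terms avoid a fixed column. Hence $2h<n$,
and the terms occupy distinct columns. From $in+s\le h(n-2)$ we obtain
\[1\le i<h\le L-1.\]

The first two terms cannot both lie in pairs. Indeed, their columns
would have the same parity, since $a\equiv a'\pmod2$, whereas $d$ is
odd. So the first half meets the queue. A jump takes a letter at least
$L-1$ columns to the right, so a letter which jumps needs at least $L-1$
rows to achieve the total displacement $s$. As $i\le L-2$, no letter
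jumps between a term and its copy. It follows that $s=-1$. Moreover, if
$i\ge2$, every term of the first half lying in the queue is in column
$1$, because a letter of the queue can rest only in column $0$.

Suppose $i\ge2$. The first half lies in the columns $1,a+1,a'+1$, so
$h=3$, $i=2$ and $3d=2n-1$. This excludes $n=22$. For the other $n$, two
of the three columns differ by $2$, so $2$ is congruent to $\pm d$ or
$\pm2d$ modulo $n$. Multiplying by $3$, we find that $6$ is congruent to
$\pm1$ or $\pm2$, which is false for $n\ge12$.

Thus $i=1$ and $hd=n-1$, so $h$ is odd. The columns of the first half
belong to
\[S=\{1,\dots,L\}\cup\{a+1,a'+1\},\]
and they cut the circle $\zz_n$ into gaps of lengths $d$ and $d+1$. If
$n\ne22$, then $S\subseteq[1,L+4]$, so $d+1\ge L-3$ and
$2L-1\ge h(L-4)$. For $h\ge5$ this forces $L=6$ and $hd=11$ with
$d\ge2$, which is absurd. For $h=3$ it gives $L\le11$ with
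$3\mid2L-1$, that is, $n\in\{16,22\}$, and these values were set aside.

Finally let $n=22$, so that $S=\{1,\dots,11,14,20\}$ and
$d\in\{1,3,7\}$. The gap between $14$ and $20$ forces $d=7$. The elements
$c\in S$ with $c+7\in S$ modulo $22$ are $1,2,3,4,7,20$. For these,
$c+14$ equals $15,16,17,18,21,12$, and none of them is in $S$.
\end{proof}

\section{Alphabets of Odd Size}

For odd $n$ we would like to keep all moving letters in the first half
of the row, where Lemma~\ref{skew} excludes skew squares. We do this
when $3$ does not divide $n$. Multiples of $3$ leave less room and are
treated by a separate construction.

\subsection{Sizes Not Divisible by Three}

\begin{proposition}\label{coprime}
Let $n\ge11$ be coprime to $6$. If $n$ is composite, assume
$M(L-1)=L+1$ for its largest proper divisor $L$. Then $M(n-2)=n$.
\end{proposition}

\begin{proof}
Suppose first that $n\ne25$, and put $V=\lfloor\log_2(n-2)\rfloor$.
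Starting from column $0$, place the following zones side by side:
\begin{enumerate}
\item a queue with $L+1$ columns, if $n$ is composite;
\item a pair with phase $b_0$;
\item $\lceil(V+1)/2\rceil$ further pairs.
\end{enumerate}
The phase $\phi$ of a pair in (3) consists of two \emph{tracks},
$j\mapsto\phi(2j)$ and $j\mapsto\phi(2j+1)$. We choose the phases so that
each of the $V+1$ words $b_0,\dots,b_{V-1},f_{V-1}$ is a track. The
remaining columns are fixed.

The listed zones occupy at most $(n+1)/2$ columns. Indeed, they occupy
$6$ columns for $n=11,13,17$. They occupy at most $V+4$ columns for a
prime $n\ge19$, and at most $n/5+V+5$ for a composite $n\ge35$. So
Lemma~\ref{skew} excludes skew squares.

Consider an aligned square with $p=in$. By Lemma~\ref{queue}, or because
$n$ is prime, we have $e=1$. The pair in (2) is a counter, so $i$ is
even. We claim that every track has a square of step $D=\lcm(2,d)/2$
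and period $i/2$. If $d$ is odd, Lemma~\ref{aligned} and
Remark~\ref{thin} give squares of step $2d$ and period $i$ in the phase,
both on even and on odd rows. If $d$ is even, the terms in column $c$
lie in rows congruent to $x+c$ modulo $2$, so the two columns of a pair
provide the squares in its two tracks. This proves the claim. Since
$\nu(D)\le V-1$, it contradicts Lemma~\ref{binary}.

For $n=25$, put a counter in the columns $0,\dots,4$ and three pairs in
the columns $5,\dots,10$, and fix the others. Again there are no skew
squares. This time we split the phase of each pair into five tracks
$j\mapsto\phi(5j+\rho)$, $0\le\rho<5$. In every pair the first four
tracks are $b_0,b_1,b_2,f_2$. The fifth tracks of the three pairs are
$b_3,b_4,f_4$.

For an aligned square we have $e\in\{1,5\}$, the counter forces
$5\mid i$, and $d'$ is coprime to $5$. By Lemma~\ref{aligned} and
Remark~\ref{thin}, every track of a pair with a column congruent to $x$
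modulo $e$ has a square of step $d'$ and period $i/5$. If $e=5$, there is
such a pair and $d'\le4$, contrary to Lemma~\ref{binary} with $V=2$. If
$e=1$, all three pairs qualify and $d'\le23$, contrary to the same lemma
with $V=4$.
\end{proof}

\begin{example}
For $n=11$, take the tracks $b_0,b_1$ in the columns $2,3$ and the tracks
$b_2,f_2$ in the columns $4,5$. The rows $0,\dots,5$ of the resulting
$9$-Thue word are
\[\begin{array}{lll}
\mathtt{0123456789a}&\mathtt{1023456789a}&\mathtt{0132456789a}\\
\mathtt{1023456789a}&\mathtt{0123456789a}&\mathtt{1032456789a}.
\end{array}\]
\end{example}

\subsection{Sizes Divisible by Three}

Let $n=3q$ with $q\ge5$ odd, and put $w=(q+1)/2$, so that
$w+q=(n+1)/2$. We use a \emph{left wheel} in the columns $[0,w)$, a
counter in the columns $[w,w+q)$, and a \emph{right wheel} of width $w$
in the columns $[w+q,2q]$. The other columns are fixed.

Let $v$ be the word over $\zz_w$ from Lemma~\ref{walk}. The left and
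right wheels both have the phase $v_j$ in row $jq$, and they pass to
$v_{j+1}$ as follows.
\begin{itemize}
\item The right wheel turns at $jq$, and also at $jq+1$ if
$v_{j+1}-v_j=2$.
\item The left wheel turns at $jq+4$, and also at $jq+3$ if
$v_{j+1}-v_j=2$.
\end{itemize}

\begin{proposition}\label{three}
The word just defined is $(n-2)$-Thue.
\end{proposition}

Before the proof, we show that an arithmetic progression cannot miss any
letter of $v$. Let $B_{2r}$ and $B_{2r+1}$ be the sets of positions of
the left and of the right wheel in row $r$. These \emph{blocks} are
described by the single formula
\begin{equation}\label{block}
B_m=\{X\in\zz\mid mn\le2X\le mn+q\}.
\end{equation}
Put
\[E_j=B_{2jq+5}\ \cup\bigcup_{m=7}^{2q+4}B_{2jq+m}.\]
Then $E_{j+1}=E_j+qn$, and all of $E_j$ precedes all of $E_{j+1}$. The
set $E_j$ consists of the right wheel in the rows $jq+2,\dots,jq+q+1$
and of the left wheel in the rows $jq+4,\dots,jq+q+2$. On these blocks
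the phase is $v_{j+1}$, with two exceptions: it is $v_{j+1}+1$ on the
last block of the right wheel, and $v_{j+1}-1$ on the first block of the
left wheel. Denoting our word by $z$, we conclude that for all $a\ge1$,
\begin{equation}\label{read}
X\in E_j\ \text{ and }\ z_X=z_{X+aqn}
\quad\Longrightarrow\quad v_{j+1}=v_{j+1+a}.
\end{equation}

\begin{lemma}\label{hit}
If $1\le d\le n-2$, then every progression $x+d\zz$ meets every $E_j$.
\end{lemma}

\begin{proof}
By translation we may take $j=0$. According to~\eqref{block}, the
progression meets $B_m$ if and only if $(2x-mn)\bmod2d$ is at most $q$.

Suppose first that $2d=n\pm1$. This residue then changes by $\pm1$ when
$m$ increases by one, so the blocks that are met come in runs of length
$q+1$. If $E_0$ were missed, $B_6$ would be missed as well, and thus all
the $2q$ blocks $B_5,\dots,B_{2q+4}$. For $2d=n-1$, the runs of missed
blocks have length only $2q-2$. For $2d=n+1$, they have length $2q$ and
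start when $2x+m\equiv q+1\pmod{2d}$, hence at an even $m$. In both cases
$E_0$ is met.

For the other $d$ we show that at most $2q-3$ consecutive blocks are
missed. This suffices, as $E_0$ contains $2q-2$ consecutive blocks. The
residues of $2X$ modulo $n$, for $X\in x+d\zz$, run periodically through
a class modulo $e\le q$, so blocks are met infinitely often in both
directions. Let $X_0,\dots,X_{t+1}$ be consecutive elements of the
progression of which exactly the first and the last lie in blocks. Write
\[2X_l=m_ln+\rho_l,\quad0\le\rho_l<n,\qquad
2d=bn+\theta,\quad b\in\{0,1\},\ 0<\theta<n.\]
We have to bound $N=m_{t+1}-m_0-1$. At each step, either $\rho_l$ rises by
$\theta$ and $m_l$ grows by $b$, or $\rho_l$ falls by $n-\theta$ and
$m_l$ grows by $b+1$. If $t=0$, then $N\le1$. Otherwise the first step is
a rise and the last one is a fall. Therefore
\[N=b(t+1)+F,\]
where $F$ is the number of falls within $\rho_1,\dots,\rho_t$. These $t$
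numbers lie in $[q+1,3q-1]$, so any two of them differ by at most
$2q-2$.

If $\theta\le q+1$, then $F=0$ and $(t-1)\theta\le2q-2$. For $b=0$ we
get $N=0$. For $b=1$ the number $\theta=2d-n$ is odd and different from
$1$, so $N=t+1\le(2q+4)/3$.

If $\theta\ge2q-1$, then $F=t-1$ and $(t-1)(n-\theta)\le2q-2$. For $b=0$
the number $n-\theta$ is odd and different from $1$, so
$N=t-1\le(2q-2)/3$. For $b=1$ we have $n-\theta=2(n-d)\ge4$, so
$N=2t\le q+1$.

In the remaining case both $\theta$ and $n-\theta$ exceed $q$, so rises
and falls alternate within $\rho_1,\dots,\rho_t$. Put
$\eta=|n-2\theta|\ge1$ and $J=\lfloor(t-1)/2\rfloor$, and suppose
$J\ge1$. The passage from $\rho_1$ to $\rho_{2J+1}$ has net length
$\eta J$. Its first or its last step goes in the opposite direction and
has length $(n-\eta)/2$. Consequently
\[2q-2\ \ge\ \frac{n-\eta}2+\eta J\ \ge\ \frac{n-1}2+J.\]
Thus $J\le(q-3)/2$, which is also true if $J=0$. Hence $t\le q-1$ and
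$N\le t+1+\lfloor t/2\rfloor\le(3q-1)/2$.

Since $q\ge5$, all these bounds are at most $2q-3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{three}]
Consider an aligned square. As $e\le q$, the class of $x$ modulo $e$
meets the counter, so $p=aqn$ for some $a\ge1$. By Lemma~\ref{hit}, we
may define $x_j$ as the least element of $(x+d\zz)\cap E_j$. The sequence
$(x_j)$ is increasing and $x_{j+a}=x_j+p$. Therefore $x_j\in[x,x+p)$ for
$a$ consecutive indices $j$, and these $x_j$ belong to the first half of
the square. By~\eqref{read}, the word $v$ contains a square, a
contradiction.

Now consider a skew square. Its terms lie in the columns $[0,2q]$. No
zone is wider than $q$, so $p=in+s$ with $0<|s|<q$ and
$c_{j+h}=c_j+s$ for $0\le j<h$. By Lemma~\ref{skew}, both $d$ and $n-d$
are at most $2q$, hence both are at least $q$. If two successive
differences $c_{j+1}-c_j$ were equal, we would have $d\in\{q,2q\}$ and
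$q\mid s$, which is impossible. So the differences alternate. As
$c_{h+1}-c_h=c_1-c_0$, the number $h$ is even, and
\[h=2i,\qquad s=i\gamma,\qquad\text{where }\gamma=2d-n=c_{j+2}-c_j.\]
The number $\gamma$ is odd, and admissibility gives $\gamma\ge-1$. We
claim that one of the first two terms lies in the left wheel and the
other in the right wheel, and that each of these wheels turns at the row
of its term.

Let $\gamma=-1$. The letters of the first two terms then move to the
left at each of the next $i$ changes of row. In particular, their wheels
turn at their rows, and neither term is in the first column of a zone.
Their columns differ by at least $(n-1)/2$. But the distance from a
column in $[w+1,w+q-1]$ to a column in $[1,2q]$ is at most $(n-3)/2$. So
neither term lies in the counter, and the claim follows.

Let $\gamma\ge1$. Consecutive terms lie in different zones, because their
columns differ by at least $q$. Hence the first half meets the left or
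the right wheel, and $i\le s\le w-1$. A term in the counter would give
$s=q-i$, which is impossible since $s+i\le2w-2<q$. The terms therefore
alternate between the left and the right wheel. Take a term of the first
half, and let $g\le i$ be the number of turns of its wheel before the row
of its copy. Since $s>0$, we have $s=w-g$, and the term lies in one of
the first $g$ columns of the wheel. Thus $g$ is the same for all terms of
the first half. Among them, $i$ lie in the left wheel, in distinct
columns. So $g=i$, and both wheels turn at every change of row between a
term and its copy. This proves the claim.

It follows that the right wheel turns at some $r$ while the left wheel
turns at $r$ or at $r+1$. But the right wheel turns only at rows
congruent to $0$ or $1$ modulo $q$, and the left wheel only at rows
congruent to $3$ or $4$. Since $q\ge5$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
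We use induction on $k$, starting from Theorem~\ref{small}. For $k\ge9$
the number $n=k+2\ge11$ is even, or coprime to $6$, or an odd multiple
of $3$ which is at least $15$. Propositions~\ref{even}, \ref{coprime}
and~\ref{three} cover these three cases. Their assumptions involve only
$M(L-1)$ with $L\le n/2$.
\end{proof}

\section{Lacunary Sets of Steps}

A set $\{d_1<d_2<\cdots\}$ of positive integers is \emph{lacunary} if
$d_{j+1}\ge(1+\varepsilon)d_j$ for some $\varepsilon>0$ and all $j$. Such
a set has at most $1+1/\log_2(1+\varepsilon)$ elements in each interval
$[2^s,2^{s+1})$. The conjecture of~\cite{GKW} therefore follows from the
next theorem.

\begin{theorem}\label{lac}
For every $\delta>0$ there is a constant $C$ with the following property.
If $K$ has at most $\kappa\ge1$ elements in each interval
$[2^s,2^{s+1})$, then $\pi(K)\le C\kappa^{1+\delta}$.
\end{theorem}

The set $\{1,\dots,\kappa\}$ shows that the exponent cannot be less
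than $1$.

Here the wheels are replaced by rotations of $\Tt=\mathbb R/\zz$. As in
the treatment of Sturmian words in~\cite{BBDHP}, we follow a progression
of difference $d$ by passing from the angle $\alpha$ to $d\alpha$. We
write $\|\cdot\|$ for the distance to the nearest integer. Fix an integer
$Q\ge2$ and divide $\Tt$ into the arcs $[l/Q,(l+1)/Q)$. Put
$\delta_h=\min(1/Q,h^{-1/2})$. Let $T_h$ be the set of $\theta\in\Tt$
satisfying at least one of the following conditions:
\begin{enumerate}
\item $\|h\theta\|<\delta_h$;
\item $h>Q^2$ and $\|m\theta\|\le1/h$ for some integer
$1\le m\le2\sqrt h$.
\end{enumerate}

\begin{lemma}\label{rotation}
If $\theta\notin T_h$, then for every $\rho\in\Tt$ there is $0\le j<h$
such that $\rho+j\theta$ and $\rho+(j+h)\theta$ lie in different arcs.
Moreover, the neighborhood of $T_h$ of radius $1/(Qh^2)$ has measure at
most $12\delta_h$.
\end{lemma}

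\begin{proof}
Let $\beta=\|h\theta\|$. If $\beta\ge1/Q$, any $j$ will do. Otherwise
$h>Q^2$ and $\beta\ge h^{-1/2}$. Dirichlet's theorem gives a reduced
fraction $a/m$ with $1\le m\le h$ and $|m\theta-a|\le1/h$. As
$\theta\notin T_h$, we have $m>2\sqrt h$. The points $j\theta$,
$0\le j<m$, are obtained from the multiples of $1/m$ by displacements of
at most $1/h$, all in one direction. Since $1/m+1/h\le2/m<\beta$, the
points $\rho+j\theta$ meet both $(-\beta,0)$ and $(0,\beta)$. Adding
$h\theta$ takes one of them across $0$, and hence into another arc.

On the stated neighborhood, one of the two conditions holds with the
bound on the norm doubled. The first then defines a set of measure at
most $4\delta_h$. The second defines a set of measure at most
$2\sqrt h\cdot4/h=8\delta_h$ if $h>Q^2$, and is void otherwise.
\end{proof}

To choose the angles, we use the dyadic form of the local lemma
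introduced for lacunary sequences by Peres and Schlag~\cite{PS}.

\begin{proof}[Proof of Theorem~\ref{lac}]
Choose an integer $t\ge8$ with $t/(t-7)\le1+\delta$, and put
\[Q=\bigl\lceil(8\kappa\cdot24^t)^{1/(t-7)}\bigr\rceil.\]
For $\alpha\in[0,1)^t$, let $z^\alpha_x$ be the $t$-tuple of arcs
containing $x\alpha_1,\dots,x\alpha_t$. The alphabet has
$Q^t\le C\kappa^{1+\delta}$ letters. By Lemma~\ref{rotation}, the word
$z^\alpha$ has no square of step $d$ and period $hd$ unless
$d\alpha\in T_h^t$.

A cube of \emph{level} $N$ will mean a half-open dyadic subcube of
$[0,1)^t$ with side $2^{-N}$. Put $s(d)=\lfloor\log_2d\rfloor$, and
define the integer $\ell_h$ by $2Qh^2\le2^{\ell_h}<4Qh^2$. For $d\in K$
and $h\ge1$, let $A_{d,h}$ be the union of the cubes of level
$s(d)+\ell_h$ which contain a point $\alpha$ with $d\alpha\in T_h^t$. On
$A_{d,h}$, every coordinate of $d\alpha$ is within $1/(Qh^2)$ of $T_h$.
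On a cube of level $s(d)$, each coordinate of $d\alpha$ runs through an
interval of length between $1$ and $2$. Hence $A_{d,h}$ fills at most the
proportion $(24\delta_h)^t$ of any cube of level $s(d)$.

Let $G_N$ be the complement of the union of all $A_{d,h}$ with
$s(d)+\ell_h\le N$. It is a union of cubes of level $N$, and
$G_0=[0,1)^t$. We show by induction that the measures satisfy
$|G_N|\ge|G_{N-1}|/2$. If $s(d)+\ell_h=N$, the induction hypothesis gives
\[|G_{N-1}\cap A_{d,h}|\le(24\delta_h)^t\,|G_{s(d)}|
\le(24\delta_h)^t\,2^{\ell_h-1}\,|G_{N-1}|.\]
For each $h$ there are at most $\kappa$ such values of $d$. Furthermore,
\[\sum_{h\ge1}h^2\delta_h^t\le Q^{6-t}+\int_{Q^2}^\infty u^{2-t/2}\,du
\le2Q^{6-t}.\]
So the proportion of $G_{N-1}$ that is removed is at most
$4\kappa\cdot24^t\,Q^{7-t}\le1/2$, which completes the induction.

In particular, every $G_N$ contains a point $\alpha^{(N)}$. A limit point
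of the words $z^{\alpha^{(N)}}$ has no square with step in $K$.
\end{proof}

\section{Open problems and further directions}

Our proof of Theorem~\ref{main} distinguishes several classes of alphabet
sizes and depends on the cases $k\le8$. It would be interesting to have
one construction for all $k$. It is also natural to ask whether $k+2$
letters suffice for an arbitrary set of $k$ steps, or when each letter
has to be chosen from a list of size $k+2$ attached to its position.
Finally, Theorem~\ref{lac} leaves a factor $\kappa^{o(1)}$ between the
lower and the upper bound. We do not know whether
$\pi(K)=O(\kappa\log\kappa)$, which would match the bound of~\cite{PS}
for squares of a single letter.

\end{document}
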